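# Typical and averaged survival probability in the delocalized non-ergodic phase of the Lévy Rosenzweig-Porter model: beyond the Wigner-Weisskopf approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the dynamics from an initial site in the Rosenzweig-Porter model with heavy-tailed off-diagonal elements of Lévy index $1<\mu<2$, throughout its delocalized non-ergodic phase. With time measured in units of an explicit inverse broadening, we prove that the survival probability converges as $N\to\infty$ to a random function $R(t)$ whose law depends only on $\mu$. At large time, a typical sample obeys $\ln R(t)\simeq-2t^{\mu/2}$, instead of the stretched exponential of exponent $2(\mu-1)/\mu$ given by the Wigner-Weisskopf approximation [C. Monthus, arXiv:1609.01121]. The moments of every order $q>0$ obey $\ln\mathbb E R^q\simeq-\min\{2q,(2q)^{\mu/2}\}\,t^{\mu/2}$, with a transition at $q=1/2$. The case $q=1$ proves the exponent predicted by Lunkin and Tikhonov for the average and determines its coefficient.

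## I. Introduction

Delocalized non-ergodic states and anomalously slow relaxation are recurring themes in the study of Many-Body-Localization. The Generalized-Rosenzweig-Porter (GRP) model [1] has a rigorously established phase of such states [2], but its survival probability decays as a simple exponential [3].

Monthus [4] introduced a Lévy version of this model and analyzed it via the Wigner-Weisskopf approximation. She found the scaling of the broadening $\Gamma$ and a typical decay $\ln R\propto-(\Gamma t)^\beta$ with $\beta=2(\mu-1)/\mu$, from which she deduced a multifractal spectrum. Later work confirmed the scaling of $\Gamma$ and revised the spectrum [5,6]. Averaging the Wigner-Weisskopf formula over the disorder, as in [7], gives the exponent $\mu-1$.

The closest earlier work on the dynamics is by Lunkin and Tikhonov [8] (see [9] for related developments). They argued that the Wigner-Weisskopf approximation holds only at short times. From the cavity equations they derived an implicit formula for the Laplace transform of the *averaged* survival probability. They obtained the long-time exponent $\mu/2$ from an approximation that they describe as not fully controlled, and from a numerical inversion that suggested a different coefficient. Their formula does not determine the typical decay or the other moments.

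In this paper, we obtain the typical decay and all positive moments, with exact coefficients and with proofs that start from the finite matrix.

The paper is organized as follows. Section II defines the model and states the result. Section III establishes the limit $N\to\infty$. Section IV describes this limit at a fixed complex energy. Sections V and VI prove the upper and lower bounds. Section VII contains our conclusions.

## II. Model and notations

### A. Lévy-GRP model

The real symmetric $N\times N$ matrix $H$ has independent entries on and above the diagonal. The diagonal entries have a bounded, almost everywhere continuous density $\rho$. The other entries are

$$H_{i<j}=\frac{v_{ij}}{N^a},\qquad p_{\rm off}(v)=\frac{\mu}{2|v|^{1+\mu}}\,\mathbf 1_{|v|\ge1}.\tag{1}$$

We work in the delocalized non-ergodic region $1<\mu<2$, $1/\mu<a<1$, and put $\alpha=\mu/2\in(1/2,1)$.

Let $\mathsf S$ be the positive stable variable with $\mathbb Ee^{-\tau\mathsf S}=e^{-\tau^\alpha}$. It has all negative moments, and positive moments of order less than $\alpha$. With $\Gamma_{\rm e}$ denoting Euler's function, define

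$$\Gamma_N(E)=\Big[\frac{\rho(E)}{\kappa N^{a\mu-1}}\Big]^{\frac1{\mu-1}},\qquad \frac1\kappa=\Gamma_{\rm e}(1-\alpha)\,\mathbb E\mathsf S^{1-\alpha}\!\int\!\frac{d\xi}{(1+\xi^2)^\alpha}=\frac{\sqrt\pi\,\Gamma_{\rm e}(1-\alpha)\Gamma_{\rm e}(\alpha-\frac12)\Gamma_{\rm e}(2-\frac1\alpha)}{\Gamma_{\rm e}(\alpha)^2}.\tag{2}$$

This has the scaling found in [4], and $2\Gamma_N$ is the width $\Gamma_0$ of [8]. The survival probability on a given site $j_0$, in rescaled time, is

$$R_N(t)=\big|\langle j_0|e^{-iHt/\Gamma_N(H_{j_0j_0})}|j_0\rangle\big|^2.\tag{3}$$

### B. Main result

**Theorem.**

*(i) As $N\to\infty$, $R_N$ converges in law, for uniform convergence on bounded time intervals, to a random function $R$ whose law depends only on $\mu$.*

*(ii) As $t\to\infty$,*

$$\frac{\ln R(t)}{t^{\mu/2}}\longrightarrow-2\quad\text{in probability},\tag{4}$$

*and the $\limsup$ of this ratio equals $-2$ almost surely.*

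*(iii) For every $q>0$,*

$$\lim_{t\to\infty}\lim_{N\to\infty}\frac{\ln\mathbb E\,R_N(t)^q}{t^{\mu/2}}=\begin{cases}-2q,& q\le1/2,\\ -(2q)^{\mu/2},& q\ge1/2.\end{cases}\tag{5}$$

### C. Notations

The functions $G(z)=\int m(dx)/(x-z)$ on the upper half-plane, where $m$ is a positive measure of mass at most one, form a compact space $\mathcal K$. We write $g=\operatorname{Im}G(i)$ and, for $t,\eta>0$,

$$A_G(t)=\int e^{-ixt}m(dx)=\frac1{2\pi i}\int_{\mathbb R+i\eta}G(z)e^{-izt}dz.\tag{6}$$

Every analytic map $f$ of the upper half-plane to itself satisfies the Schwarz-Pick inequality

$$\frac{|f(z)-f(z')|^2}{\operatorname{Im}f(z)\operatorname{Im}f(z')}\le\frac{|z-z'|^2}{\operatorname{Im}z\operatorname{Im}z'}.\tag{7}$$

In particular $|f'|\le\operatorname{Im}f/\operatorname{Im}z$. Moreover, $\operatorname{Im}f(z)$ and $|f(z)-\operatorname{Re}f(i)|$ are comparable to $\operatorname{Im}f(i)$, with constants depending only on $z$.

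We write $\Lambda(\varphi)=\int\varphi\,d\Lambda$. The positive constants $C,c$ do not depend on $N$ or $t$. "With high probability" means with probability tending to one.

## III. Cavity equation on the scale of the broadening

### A. Fixed point equation

Let $\nu(d\lambda)=\kappa\alpha\lambda^{-1-\alpha}d\lambda$ on $(0,\infty)$. Given a measure $\Lambda$ on $\mathcal K\setminus\{0\}$ with $\Lambda(g^\alpha)<\infty$, take Poisson points $(\lambda_j,G_j)$ of intensity $\nu\otimes\Lambda$ and set

$$w(z)=z+\Sigma(z),\qquad \Sigma(z)=\sum_j\lambda_j\big(G_j(z)-\operatorname{Re}G_j(i)\big).\tag{8}$$

The series converges because $\sum\lambda_jg_j$ is a finite stable variable. Call $P$ the law of $w$. Let $\mathcal T\Lambda$ be the image of $d\varepsilon\otimes P$ under $G=1/(\varepsilon-w)$, where $d\varepsilon$ is Lebesgue measure on $\mathbb R$. The cavity equation is

$$\Lambda=\mathcal T\Lambda,\qquad\Lambda(g^\alpha)<\infty.\tag{9}$$

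It is the analogue of the equation for Lévy matrices [10,11]. Since $\varepsilon$ is distributed according to Lebesgue measure, adding a real constant to $w$, even a random one, does not change $\mathcal T\Lambda$.

### B. Uniqueness

Let two solutions have laws $P$ and $P'$. Start from an independent pair $(w,w')$ with these laws, and iterate the following operation.

Take Poisson points $(\lambda_j,\varepsilon_j)$ of intensity $\nu\otimes d\varepsilon$, marked with independent copies of the pair. Put $G_j=1/(\varepsilon_j-w_j)$ and $G'_j=1/(\varepsilon_j-w'_j)$. Define the new $w$ by (8), and the new $w'$ as $w+\sum\lambda_j(G'_j-G_j)$. The marginals remain $P$ and $P'$, up to real constants.

Fix $\alpha<s<\min(1,3\alpha-1)$ and $r=s+\alpha-1$. At a point $z$ with $\operatorname{Im}z=\eta$, consider

$$d=\mathbb E\big[\,|w-w'|^s(\operatorname{Im}w\operatorname{Im}w')^{-r/2}\big].$$

Initially $d<\infty$, because $|w-w'|\le C_z(\operatorname{Im}w+\operatorname{Im}w')$ and $s-r/2<\alpha$. Subadditivity of $x^s$ and the bound $\operatorname{Im}w_{\rm new}\ge\eta+\lambda_j\operatorname{Im}G_j$ give

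$$\begin{aligned}d_{\rm new}&\le\mathbb E\int d\varepsilon\,|GG'(w-w')|^s\int\frac{\lambda^s\,\nu(d\lambda)}{[(\eta+\lambda\operatorname{Im}G)(\eta+\lambda\operatorname{Im}G')]^{r/2}}\\&\le C\eta^{1-2\alpha}\,\mathbb E\Big[\frac{|w-w'|^s}{(\operatorname{Im}w\operatorname{Im}w')^{(s-\alpha)/2}}\int d\varepsilon\,|GG'|^\alpha\Big]\le C\eta^{1-2\alpha}d.\end{aligned}\tag{10}$$

We used Cauchy-Schwarz in $\lambda$, the identity $\operatorname{Im}G=|G|^2\operatorname{Im}w$, and Cauchy-Schwarz in $\varepsilon$. The same bound shows that the series defining $w'$ converges.

Hence $w(z)-w'(z)\to0$ in probability whenever $\eta$ is large. By analyticity, $P$ and $P'$ agree up to real constants, and the two solutions coincide.

### C. Convergence of the matrix model

Fix a continuity point $E$ of $\rho$ with $\rho(E)>0$. Put $\Gamma=\Gamma_N(E)$, $\hat H=(H-E)/\Gamma$ and $M=N\rho(E)\Gamma$. Then $\Gamma\to0$ and $M\to\infty$, and (2) gives

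$$\mathbb P(\hat H_{jk}^2>x)=\min\{1,\kappa x^{-\alpha}/M\}.\tag{11}$$

Let $G_k(z)=(\hat H-z)^{-1}_{kk}$ and $\Lambda_N=M^{-1}\sum_k\delta_{G_k}$. Primes now refer to the minor with site $1$ removed, and $h$ is the removed column. Schur's formula reads $G_1=1/(\varepsilon-w)$, with

$$w(z)=z+\langle h,f_z(\hat H')h\rangle,\qquad f_z(x)=\frac1{x-z}-\frac x{1+x^2},\qquad|f_z(x)|\le\frac{C_z}{1+x^2}.\tag{12}$$

Given all entries except $H_{11}$, the variable $\varepsilon$ has density $\Gamma\rho(E+\Gamma\varepsilon+\vartheta)$, where $\vartheta=\Gamma\operatorname{Re}\langle h,(\hat H'-i)^{-1}h\rangle$.

*(a) A priori bound.* For $1/2<r\le\alpha$, integration over $\varepsilon$ gives $\mathbb E\Lambda_N(g^r)\le C_r\mathbb E(\operatorname{Im}w(i))^{1-r}$. Averaging over the signs of $h$ and using concavity, we may replace $\operatorname{Im}w(i)$ by $1+V$, where $V=\sum h_k^2g'_k$. By (11),

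$$\mathbb E(1-e^{-\tau V}\mid\hat H')\le C\tau^\alpha\Lambda'_N(g^\alpha).$$

The left side is also at most $1$. Integrating against $\tau^{r-2}d\tau$ bounds the moment of $V$ of order $1-r$, and yields

$$\mathbb E\Lambda_N(g^r)\le C_r\big(1+[\mathbb E\Lambda'_N(g^\alpha)]^{(1-r)/\alpha}\big).$$

The same inequality holds for every principal minor. Since $(1-\alpha)/\alpha<1$, induction from the empty matrix bounds all these quantities uniformly. In particular,

$$\mathbb E\Lambda_N(g^\alpha)\le C,\qquad\mathbb E\Lambda_N(g^\alpha\mathbf 1_{g<\delta})\le C\delta^c.\tag{13}$$

Also $|\vartheta|\le\Gamma\|h\|(\operatorname{Im}w(i))^{1/2}\to0$ in probability, because $\Gamma\|h\|$ is of order $N^{1/\mu-a}$.

*(b) Off-diagonal terms.* Apply the argument of (a) to the sites with $g'_k<\delta$. By (12), (13) and Cauchy-Schwarz, deleting these components of $h$ changes $w(z)$ by an amount that tends to zero in probability with $\delta$, uniformly in $N$.

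On the other sites, $h_k^2\le K$ except with probability $C_\delta K^{-\alpha}$. After this truncation, the off-diagonal part of (12) has second moment at most

$$C_KM^{-2}\,\mathbb E\sum_{k:\,g'_k\ge\delta}\|f_z(\hat H')e_k\|^2=O(1/M).$$

By (13), $\Lambda_N'$ is tight for the vague topology. Suppose that it converges in law along a subsequence to a possibly random $\Lambda$. The Poisson limit theorem and (11) then show that $w$ converges jointly to the function (8) built from $\Lambda$.

*(c) Closing the equation.* The resolvent and Ward identities give

$$\sum_{k\ne1}|G_k-G'_k|=\sum_{k\ne1}\frac{|(\hat H-z)^{-1}_{1k}|^2}{|G_1|}\le\frac1{\operatorname{Im}z}.$$

Let $\varphi$ be a Lipschitz function of finitely many values of $G$ that vanishes for $g<\delta$. Then $\Lambda_N(\varphi)-\Lambda'_N(\varphi)=O(1/M)$. If $F$ is a bounded Lipschitz function of finitely many such integrals, exchangeability gives

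$$\mathbb E[\Lambda_N(\varphi)F(\Lambda_N)]=\mathbb E\Big[F(\Lambda'_N)\int d\varepsilon\,\frac{\rho(E+\Gamma\varepsilon+\vartheta)}{\rho(E)}\,\varphi\Big(\frac1{\varepsilon-w}\Big)\Big]+O(1/M).\tag{14}$$

Only $|\varepsilon|\le1/\delta$ contributes. For $F$ compactly supported in the variable $\Lambda(\varphi)$, we obtain in the limit

$$\mathbb E[\Lambda(\varphi)F(\Lambda)]=\mathbb E[(\mathcal T\Lambda)(\varphi)F(\Lambda)].$$

Thus $\Lambda$ solves (9) almost surely. This proves existence. By uniqueness, $\Lambda$ is deterministic and the whole sequence converges. Taking $F=1$ in (14) also gives $\mathbb E\Lambda_N\to\Lambda$.

### D. The limiting survival amplitude

By uniqueness, $\Lambda$ is invariant under the translations $G\mapsto G(\cdot+E)$. Dominated convergence in (8) gives $\Sigma(iy)/y\to0$ as $y\to\infty$. Hence $\Lambda$-almost every $G$ has a measure $m$ of mass one.

For $\eta>0$, define the probability measure

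$$\mathbb P_\eta(dG)=\pi^{-1}\operatorname{Im}G(i\eta)\,\Lambda(dG).$$

Translation invariance and $\int\operatorname{Im}G(E+i\eta)\,dE=\pi$ give, for $\varphi\ge0$,

$$\mathbb E_\eta\int dE\,\varphi(G(\cdot+E))=\Lambda(\varphi).\tag{15}$$

It follows that the law of the translation-invariant function $|A_G|$ does not depend on $\eta$. We write $A=A_G$ and $R=|A|^2$.

To prove (i), let $0\le F\le1$ be a continuous functional. In $\mathbb EF(R_N)$, insert

$$1=\frac1\pi\int dE\,\operatorname{Im}\big(H-E-iN^{-\frac{a\mu-1}{\mu-1}}\big)^{-1}_{j_0j_0}.$$

For almost every $E$ with $\rho(E)>0$, (13) and (14) show that the integrand converges to $\rho(E)\,\mathbb EF(R)$. Here we use that $H_{j_0j_0}=E+\Gamma\varepsilon+\vartheta\to E$ in (14), so that $\Gamma_N(H_{j_0j_0})/\Gamma_N(E)\to1$. Fatou's lemma, applied to $F$ and to $1-F$, proves (i).

## IV. Statistics at a fixed complex energy

### A. Physical picture

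This subsection is heuristic and is not used in the proofs.

The widths of the sites are distributed as $\mathsf S$ [5,8]. A site of small width $\gamma$ is a trap: it has a small probability $\varpi(\gamma)$, and its amplitude decays as $e^{-\gamma t}$. Traps located at the initial site contribute $\mathbb Ee^{-st\mathsf S}=e^{-(st)^\alpha}$ to $\mathbb E|A|^s$.

In a typical sample the traps are far away. By conservation of flux, about $1/p$ sites receive a fraction $p$ of the outgoing flux. A trap of width $\gamma$ is therefore reached with weight $p\approx\varpi(\gamma)$, and it returns an amplitude $\varpi(\gamma)e^{-\gamma t}$. The maximum of this expression over $\gamma$ is $e^{-t^\alpha}$.

### B. The tree and its continuation below the real axis

Iterating (9) produces a tree. Each vertex $v$ carries $\varepsilon_v$, $w_v$ and $G_v=1/(\varepsilon_v-w_v)$, and the edge to its parent carries $\lambda_v$. We also use $P$ for the law of the tree below a vertex, and $\Lambda$ for $d\varepsilon\otimes P$.

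For large $t$, put

$$n=\lceil t^\alpha\ln t\rceil,\qquad y_0=t^{\alpha-1}\ln t,\qquad\Pi\zeta=\operatorname{Re}\zeta+i\max(\operatorname{Im}\zeta,1/t).$$

On the half-plane $\operatorname{Im}z\ge-y_0$, define $W(z)=w(\Pi z)$ at depth $n$. At smaller depths define

$$W(z)=\Pi\Big(z+\sum_j\lambda_j\big(\tilde G_j(z)-\operatorname{Re}G_j(i)\big)\Big),\qquad\tilde G_j=\frac1{\varepsilon_j-W_j},\tag{16}$$

where $j$ runs over the children. Convergence is checked in Section V A. For $\operatorname{Im}z\ge1/t$ we have $W=w$ and $\tilde G=G$, and the depth is then unrestricted. By induction on the depth, the pair $(G,\tilde G)$ is translation invariant under $\Lambda$, so (15) applies to it.

Fix $z=E-iy$ with $-t^{-(1-\alpha)/2}\le y\le y_0$. At a vertex, set

$$x_j=\lambda_j\operatorname{Im}\tilde G_j,\qquad S=\sum_jx_j,\qquad p_j=\frac{x_j}{\operatorname{Im}W},\qquad u_j=\frac{\tilde G_j^2}{|\tilde G_j|^2}.$$

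Then $\operatorname{Im}W=\max(S-y,1/t)$. Call the vertex *good* if $S>y+1/t$, and *bad* otherwise. For any vertex $v$, let $p_v$ be the product of the $p_j$ along the path from the root to $v$.

### C. Stable decomposition

The next lemma is a form of the invariance property of Poisson cascades [12].

**Lemma 1.** *The sum $S$ has the law of $\sigma\mathsf S$, where $\sigma^\alpha=\mathbb E_P(\operatorname{Im}W_j)^{1-\alpha}/\mathbb E\mathsf S^{1-\alpha}$. Given $(x_j)$, the subtrees of the children and the phases $u_j$ are all independent. The subtrees have law $P^*\propto(\operatorname{Im}W_j)^{1-\alpha}P$, and $\mathbb Eu_j=(1-\alpha)/\alpha<1$.*

*Proof.* Put $\xi=(\varepsilon-\operatorname{Re}W)/\operatorname{Im}W$. In the variables $(x,\xi)$, the intensity $\nu\otimes d\varepsilon\otimes P$ becomes the product

$$\nu(dx)\;(1+\xi^2)^{-\alpha}d\xi\;(\operatorname{Im}W)^{1-\alpha}dP.$$

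Together with (2), this gives the law of $S$ and the independence. Finally $u=(\xi+i)/(\xi-i)$ has mean $1-2(\alpha-\frac12)/\alpha$. ∎

The conditional statement still holds if the law of the parent is reweighted by a function of $S$, for instance under $P^*$.

From now on $\|\cdot\|_r$ is the norm of $L^r(P^*)$ at the relevant depth. For a function $F$ of a subtree, define

$$\mathcal SF=\mathbf 1_{\rm good}\sum_jp_ju_jF_j.$$

**Lemma 2.** *As $t\to\infty$, uniformly in $y$ and in the depth, we have $\sigma\to1$, $\mathbb E^*\sum p_j^2\le1-c$, and*

$$\Big\|\sum_jp_j|F_j|\Big\|_r\le(1+C_ry_0)\|F\|_r\quad(r\ge1),\qquad\|\mathcal S^kF\|_2\le Ce^{-ck}\|F\|_2.\tag{17}$$

*Proof.* For $\operatorname{Im}z=\eta\ge1/t$, Lemma 1 gives the self-consistency equation of [8],

$$\sigma^\alpha\,\mathbb E\mathsf S^{1-\alpha}=\mathbb E(\eta+\sigma\mathsf S)^{1-\alpha}.$$

It implies $\sigma\ge1$, and $\sigma\to1$ as $\eta\to0$. For $\operatorname{Im}z<1/t$, the recursion starts from this value at depth $n$. Each step then satisfies $|\sigma_{\rm new}^\alpha-\sigma^{1-\alpha}|\le Cy_0^{1-\alpha}$. Since $1-\alpha<\alpha$, $\sigma$ stays within $o(1)$ of $1$.

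The sum $\sum p_j=S/\operatorname{Im}W$ is at most $1+2y_0/S$ if $S\ge2y_0$. It is at most $2ty_0$ otherwise, an event whose probability decays faster than any power of $t$. Minkowski's inequality, conditionally on $(x_j)$, gives the first bound in (17).

It also follows that $\sum p_j\to1$ in every $L^r$. Hence $\mathbb E^*\sum p_j^2$ tends to a weighted mean of $\sum(x_j/S)^2$, which is less than $1$.

Lemma 1 now gives, as for complex branching martingales [13],

$$|\mathbb E^*\mathcal SF|\le\Big(\frac{1-\alpha}\alpha+o(1)\Big)|\mathbb E^*F|,\qquad\|\mathcal SF\|_2^2\le(1-c)\|F\|_2^2+2|\mathbb E^*F|^2.$$

Iterating these two inequalities proves the second bound. ∎

## V. Upper bound on the survival amplitude

We prove that for every $s\ge1$,

$$\mathbb E\sup_{t\le\tau\le2t}|A(\tau)|^s\le e^{-(st)^\alpha+o(t^\alpha)}.\tag{18}$$

The function $\tilde G$ serves as a pseudoanalytic extension of $G$ in the sense of Dyn'kin [14].

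### A. Estimates without phases

Let $|\nabla W|$ be the operator norm of the real differential of $W$. Define

$$D=\frac{|\nabla W|}{\operatorname{Im}W},\qquad Q=\frac{|W(z)-\overline{W(\Pi z)}|}{\sqrt{\operatorname{Im}W(z)\operatorname{Im}W(\Pi z)}},\qquad Z=\sum_{|v|\le n}p_v.$$

Both $D$ and $Q$ are unchanged if $W$ is replaced by $\tilde G$. In particular $\operatorname{Im}\tilde G(z)\le Q^2\operatorname{Im}G(\Pi z)$.

At depth $n$, we have $Q=2$, and $D\le t$ by (7). The map $\Pi$ is 1-Lipschitz and preserves real parts. For $-1/t\le y\le y_0$, (16) therefore gives

$$D\le t+\sum_jp_jD_j,\qquad Q\le t+\sum_j\sqrt{p_j(z)p_j(\Pi z)}\;Q_j.$$

Since $\sum p_j\le1+ty_0$, induction bounds $D$ by a deterministic constant for each fixed $t$. The terms of (16) and their gradients are then locally bounded by a constant times $\lambda_jg_j$. Thus (16) converges, is locally Lipschitz, and can be differentiated term by term almost everywhere.

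Iterating the two inequalities gives $D\le tZ(z)$ and $Q^2\le t^2Z(z)Z(\Pi z)$. By (17),

$$\|Z\|_r\le(n+1)(1+C_ry_0)^n=e^{o(t^\alpha)},\tag{19}$$

because $ny_0\sim t^{2\alpha-1}\ln^2t$. The same holds for every subtree. Since $dP/dP^*\le Ct$, all moments of $D$ and $Q$ under $P$ are at most $e^{o(t^\alpha)}$.

### B. The defect of analyticity

Let $Y=\bar\partial W/\operatorname{Im}W$, so that $|Y|\le D$. At a good vertex the map $\Pi$ acts as the identity, so $Y=\mathcal SY+\mathbf 1_{\rm bad}Y$. At the root this gives

$$Y=\sum_{k<n}\mathcal S^k(\mathbf 1_{\rm bad}Y)+\mathcal S^nY.$$

By (17), the last term has $L^2$ norm at most $Cte^{-cn}$, and all its other norms are at most $e^{o(t^\alpha)}$. By Hölder's inequality, each of its $L^r$ norms is at most $e^{-c_rt^\alpha\ln t}$.

For any $s'>s$, Chebyshev's inequality gives at every depth

$$P^*({\rm bad})\le Ce^{s'ty}\,\mathbb Ee^{-s'tS}=Ce^{s'ty-(\sigma s't)^\alpha}.$$

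Combining this with (17), (19) and Hölder's inequality, we obtain for $r<s'$, uniformly in $y$,

$$\|Y\|_r\le\exp\big(ty-s'^{\,\alpha-1}t^\alpha+o(t^\alpha)\big).\tag{20}$$

### C. Shift of the contour

Apply Green's formula to (6) on the strip $-1/t\le y\le y_0$, and integrate by parts on the lower edge:

$$2\pi|A(\tau)|\le\frac{e^{-y_0\tau}}\tau\int dE\,(D\operatorname{Im}\tilde G)(E-iy_0)+2\int_{-1/t}^{y_0}dy\,e^{-y\tau}\int dE\,(|Y|\operatorname{Im}\tilde G)(E-iy).\tag{21}$$

To justify this, insert a smooth cutoff at large $|E|$. Its contribution vanishes in the limit, because $|\tilde G|^2\le t\operatorname{Im}\tilde G$ is integrable on the strip by (15).

For $F=D$ or $F=|Y|$, apply Jensen's inequality with the probability density $\pi^{-1}\operatorname{Im}G(E+i/t)$, and then (15):

$$\mathbb E\Big(\int dE\,F\operatorname{Im}\tilde G\Big)^s\le\pi^s\,\mathbb E_P(FQ^2)^s.$$

Choose $s<r<s'$ and apply Hölder's inequality with (19) and (20). The supremum of the first term of (21) over $t\le\tau\le2t$ has $L^s$ norm at most $e^{-t^\alpha\ln t+o(t^\alpha)}$. That of the second term has $L^s$ norm at most $\exp(-s'^{\,\alpha-1}t^\alpha+o(t^\alpha))$. Letting $s'\downarrow s$ proves (18).

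Jensen's inequality extends the bound to $\mathbb E|A(t)|^s\le e^{-st^\alpha+o(t^\alpha)}$ for $s<1$. The case $s=1$ and the Borel-Cantelli lemma along integer $t$ give

$$\limsup_{t\to\infty}t^{-\alpha}\ln|A(t)|\le-1\quad\text{almost surely}.$$

All the upper bounds in the theorem are proved.

## VI. Lower bounds from traps

Fix $s>1$ and put

$$\eta=t^{-\frac{1-\alpha}2},\qquad b=t^{-\frac{1+3\alpha}4},\qquad z_0=i\eta,\qquad\gamma=\alpha(st)^{\alpha-1},\qquad\varpi=e^{-(1-\alpha)(st)^\alpha}.$$

These scales satisfy $t^{-1}\ll b\ll t^{-\alpha}$, $\gamma\ll\eta$ and $1\ll\eta/b\ll t^\alpha$, each by a power of $t$. The quantities of Section IV are taken at $z_0$ unless stated otherwise.

### A. A test function that detects a trap

The ratio $X=(dw/dz)/\operatorname{Im}w$ satisfies $X=1/\operatorname{Im}w+\mathcal SX$ and $|X|\le1/\eta$. By (17), $\|X\|_2\le C$. For $|E|\le\eta$, (7) shows that the measures $P^*$ at $z_0$ and at $z_0+E$ are comparable. Hence

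$$\|X(z_0+E)\|_2\le C\qquad(|E|\le\eta).\tag{22}$$

Let $\chi$ have integral $1$ and a smooth Fourier transform supported in $[-1,1]$. Then $|\chi(\zeta)|\le C_me^{|\operatorname{Im}\zeta|}(1+|\zeta|)^{-m}$ for every $m$. For a given $w$, define

$$\phi(\zeta)=e^{it\zeta}\chi\Big(\frac{\zeta-w(z_0)}b\Big),\qquad\Delta(\omega)=\Sigma(z_0+b\omega)-\Sigma(z_0),\qquad I(\omega)=e^{it\Delta}\chi\Big(\omega+\frac\Delta b\Big).$$

Since $t>1/b$, $\phi$ decays in the upper half-plane. For $z=z_0+b\omega$ with $\omega$ real, Cauchy's formula gives

$$\frac{e^{-izt}}{2\pi i}\int\frac{\phi(\varepsilon)\,d\varepsilon}{\varepsilon-w(z)}=e^{it\Sigma(z_0)}I(\omega).\tag{23}$$

**Lemma 3.** *There is a set $\mathcal E$ with $P(\mathcal E)\ge\varpi e^{-o(t^\alpha)}$ on which, uniformly,*

$$S=\gamma(1+o(1)),\qquad\int|I-\chi|\,d\omega=o(1),\qquad\int_{|\omega|>\eta/b}|I|\,d\omega\le t^{-5}.$$

*Proof.* Let $P_s\propto e^{-stS}P$. Since $e^{st\gamma}\,\mathbb Ee^{-stS}=\varpi e^{o(t^\alpha)}$, it suffices to prove the three properties with high $P_s$-probability. The first holds because $S$ has mean $\sigma^\alpha\gamma$ and variance $O(t^{\alpha-2})$ under $P_s$.

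Put $J=(1+|\omega+\Delta/b|)^{-1}$ and $S_1=\operatorname{Im}\Sigma(z_0+b\omega)$. Then $e^{-stS}|I|$ is at most $C_mJ^m$ times the exponential of

$$-stS-t(S_1-S)+|S_1-S|/b.$$

This exponent is a convex combination of $-stS$ and $-stS_1$, because $s>1$ and $1/b\ll t$. Translation invariance exchanges the two points. Thus, for any $F\ge0$,

$$\mathbb E_s\big[|I(\omega)|F(|\Delta(\omega)|)\big]\le C_m\sum_\pm\mathbb E_s\big[J(\pm\omega)^mF(|\Delta(\pm\omega)|)\big].\tag{24}$$

For fixed $\omega$, Lemma 1 and (22) give $\mathbb E(|\Delta|\mid(x_j))\le CSb|\omega|$. Hence $\mathbb E_s\,t|\Delta|\le Ct^\alpha b|\omega|\to0$. Together with (24), this shows that $\mathbb E_s|I(\omega)-\chi(\omega)|\to0$.

It remains to control large $\omega$. Since $b\le\operatorname{Im}w(z_0)$,

$$J^2\le4\operatorname{Im}w(z_0)\,\operatorname{Im}\frac1{\overline{w(z_0)}-w(z)}.$$

The last fraction is the transform of a probability measure, so

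$$\int J^2d\omega\le4\pi(\eta+S)/b.\tag{25}$$

By (25), the event $S>\eta/4$ contributes at most $e^{-ct\eta}$ to $\mathbb E_s\int J^m$.

Suppose instead that $S\le\eta/4$. If $S_1\le\eta$, then (7) gives $|\Delta|\le b|\omega|/2$. If $S_1>\eta$, then $|\operatorname{Im}\Delta|\ge3\eta/4$. In both cases

$$J^{-1}\ge1+\tfrac12\min(|\omega|,\eta/b).$$

This gives an integrable majorant for $|\omega|\le\eta/b$. With (25) and large $m$, it also makes the integral over $|\omega|>\eta/b$ smaller than any power of $t$. ∎

### B. A trap at the initial site

For $w\in\mathcal E$, (6) and (23) give

$$\Big|\int\phi(\varepsilon)\,A_{1/(\varepsilon-w)}(t)\,d\varepsilon\Big|=be^{-tS}\Big|\int I\,d\omega\Big|=e^{-\gamma t+o(t^\alpha)}.$$

Since $\operatorname{Im}w(z_0)/b=o(t^\alpha)$, we also have $|\phi(\varepsilon)|\le e^{o(t^\alpha)}\operatorname{Im}G(z_0)$. Under $\mathbb P_\eta$, the conditional mean of $|A(t)|$ given $w$ is therefore at least $e^{-\gamma t-o(t^\alpha)}$. Jensen's inequality yields

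$$\mathbb E|A(t)|^s\ge\varpi\,e^{-s\gamma t-o(t^\alpha)}=e^{-(st)^\alpha-o(t^\alpha)}.$$

With $s=2q$, this proves (5) for $q>1/2$.

### C. Distant traps

Let $\mathcal C=\{G:\operatorname{Im}G(z_0)\ge1/t\}$, so that $\Lambda(\mathcal C)\le\pi t$. For a fixed $G^\circ\in\mathcal C$, define

$$\mathcal L(G)=\frac1{2\pi i}\int_{\mathbb R+i\eta}G^\circ(z)^2G(z)e^{-izt}dz.$$

The integral does not depend on the height of the contour.

**Lemma 4.** *For every $\delta>0$ and all large $t$, uniformly in $G^\circ\in\mathcal C$, the set*

$$\mathcal B=\{G\in\mathcal C:\ |\mathcal L(G)|\ge e^{-(1+\delta)t^\alpha}\}$$

*satisfies $\Lambda(\mathcal B)\ge e^{-5\delta t^\alpha}$.*

*Proof.* Choose $s>1$ with $(1-\alpha)s^\alpha+\alpha s^{\alpha-1}<1+\delta$, and put $L=e^{\delta t^\alpha}$.

*(a) Choice of a vertex.* Let $\varnothing$ be the root, and define

$$\Phi_v=G_\varnothing^2\prod_{\varnothing<v'\le v}\lambda_{v'}G_{v'}^2,\qquad\text{so that}\qquad|\Phi_v|=p_v\frac{\operatorname{Im}G_\varnothing}{\operatorname{Im}w_v}.$$

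Adding $\zeta$ to $w_v(z)$ changes $G_\varnothing(z)$ by a Möbius function of $\zeta$,

$$\Phi_v\,\zeta/(1-B\zeta).\tag{26}$$

This function has no pole for $\operatorname{Im}\zeta>-\operatorname{Im}z$. Hence $|B|\le1/\operatorname{Im}z$ and $\operatorname{Im}B\ge0$.

Following the size-biasing method of [15], choose the tree and a vertex $v$ of depth $\ell$ with law $\mathbb Q\propto|\Phi_v(z_0)|\,\Lambda$. By Lemma 1, the normalization is

$$\Lambda\Big(\sum_{|v|=\ell}|\Phi_v|\Big)=\pi\,\Big(\mathbb E_P\sum p_j\Big)\Big(\mathbb E^*\sum p_j\Big)^{\ell-1}\,\mathbb E^*\frac1{\operatorname{Im}w}.\tag{27}$$

It takes the same value at every point of $\mathbb R+i\eta$. Since $1-C\eta\le\mathbb E^*\sum p_j\le1$, it equals $e^{o(t^\alpha)}$ for $\ell=O(t^\alpha)$.

Under $\mathbb Q$, Lemma 1 shows that $\operatorname{Im}G_\varnothing$ and $\operatorname{Im}w_v$ are tight in $(0,\infty)$. It also shows that $-\ln p_v$ is a sum of $\ell$ independent terms, identically distributed except for the first, which is tight. Their mean $\mathsf h$ is bounded below because $\mathbb E^*\sum p_j^2\le1-c$. Their second moment is bounded because, for $\alpha<r<1$,

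$$\mathbb E^*\sum p_j^r\le C\int_0^\infty x^{r-1-\alpha}\,\mathbb E(x+S)^{1-\alpha-r}dx\le C.$$

We take $\ell=\lfloor\mathsf h^{-1}\ln(1/\varpi)\rfloor$. With high $\mathbb Q$-probability,

$$|\Phi_v(z_0)|=\varpi e^{o(t^\alpha)},\qquad\operatorname{Im}G_\varnothing(z_0)\ge2/t.\tag{28}$$

*(b) Dependence on the energy.* Put

$$U(\omega)=\frac{(G^{\circ2}\Phi_v)(z_0+b\omega)}{(G^{\circ2}\Phi_v)(z_0)}.$$

By (27) and (7), $\mathbb E_{\mathbb Q}|U(\omega)|$ is at most $C$ for $|\omega|\le\eta/b$, and at most $t^4$ for all $\omega$.

Under $\mathbb Q$, the subtree at any non-root vertex of the path to $v$ has a density with respect to $P^*$. The second moments of these densities satisfy $e_{k+1}\le(1-c)e_k+C$ as one moves towards the root, by Lemmas 1 and 2. They are therefore bounded.

The logarithmic derivative of $\Phi_v$ is bounded by twice the sum of $|X|$ along the path. By (22) and Cauchy-Schwarz, for fixed $K$,

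$$\mathbb E_{\mathbb Q}\sup_{|\omega|\le K}|\ln U|\le CK(\ell b+b/\eta)\to0.$$

Together with Lemma 3, these bounds show that $\int IU\,d\omega\to1$ in $\mathbb Q$-probability, uniformly for $I$ built from any $w\in\mathcal E$.

*(c) Insertion of a trap.* Consider a tree and a vertex satisfying (28) and $|\int IU|\ge1/2$. Attach to $v$ a new child with data $(\lambda,\varepsilon,w)$, where $w\in\mathcal E$.

The real constants subtracted in (8) change along the path. We compensate by successive shifts of the energies on the path, which preserve Lebesgue measure. The root function then changes by (26), with $\zeta=\lambda/(\varepsilon-w(z))$.

Call $\mathcal L_{\lambda,\varepsilon}$ the resulting value of $\mathcal L$. By (23),

$$\int\phi(\varepsilon)\,\partial_\lambda\mathcal L_{0,\varepsilon}\,d\varepsilon=b\,G^\circ(z_0)^2\,\Phi_v(z_0)\,e^{it\Sigma(z_0)}\int IU\,d\omega.$$

Using the contour $\operatorname{Im}z=1/t$ gives $|\partial_\lambda\mathcal L_{0,\varepsilon}|\le Ct^4$. The rapid decay of $\chi$ then makes the region $|\varepsilon-\operatorname{Re}w(z_0)|>L$ negligible. Hence some $\varepsilon_*$ with $|\varepsilon_*-\operatorname{Re}w(z_0)|\le L$ satisfies

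$$|\partial_\lambda\mathcal L_{0,\varepsilon_*}|\ge\varpi\,e^{-\gamma t-o(t^\alpha)}.\tag{29}$$

Using the contour $\operatorname{Im}z=8$ shows that $\mathcal L_{\lambda,\varepsilon}$ is analytic and bounded by $Ce^{8t}$ for $|\lambda|\le4$, $|\varepsilon-\varepsilon_*|\le4$. On $[0,1]\times[\varepsilon_*,\varepsilon_*+1]$, it is thus within $e^{-t}$ of its Taylor polynomial of degree $\lceil7t\rceil$ in each variable.

Markov's inequality states that a polynomial of degree $d$ on a unit interval satisfies $\max|f'|\le2d^2\max|f|$. We apply it first to (29), and then near the maximum of the polynomial. This gives a rectangle of area at least $ct^{-4}$, with $ct^{-2}\le\lambda\le1$, on which

$$|\mathcal L_{\lambda,\varepsilon}|\ge\varpi\,e^{-\gamma t-o(t^\alpha)}\ge e^{-(1+\delta)t^\alpha}.$$

For these insertions $G_\varnothing(z_0)$ changes by at most $|\Phi_v(z_0)|/\eta$, so the new root function belongs to $\mathcal B$. The new child $v^+$ satisfies

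$$p_{v^+}\ge\eta^2|\Phi_{v^+}|=\frac{\eta^2\lambda\,|\Phi_v|}{|\varepsilon-w(z_0)-\lambda B|^2}\ge\varpi L^{-2}e^{-o(t^\alpha)}.\tag{30}$$

*(d) Counting.* Let $\mathcal N$ count the vertices of depth $\ell+1$ that satisfy the final bound in (30) and have $S\le\gamma(1+o(1))$, with the error terms fixed above.

Mecke's formula expresses the mean of a sum over Poisson points as an integral over insertions. By (27) and (28), the admissible choices of a tree and a vertex have total mass at least $\varpi^{-1}e^{-o(t^\alpha)}$. Therefore

$$\Lambda(\mathcal N\mathbf 1_{\mathcal B})\ge\varpi^{-1}e^{-o(t^\alpha)}\,P(\mathcal E)\,ct^{-4}\ge e^{-o(t^\alpha)}.$$

Now condition on all the $x_j$ down to depth $\ell+1$. The weights $p_v$ at a given depth sum to at most one, so at most $\varpi^{-1}L^2e^{o(t^\alpha)}$ vertices satisfy (30). Their subtrees are independent with law $P^*$, and Chebyshev's inequality gives $P^*(S\le\gamma(1+o(1)))\le\varpi e^{o(t^\alpha)}$. Hence

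$$\Lambda(\mathcal N^2\mathbf 1_{\mathcal C})\le\pi t\,\mathbb E_P\mathcal N^2\le L^4e^{o(t^\alpha)}.$$

Cauchy-Schwarz gives $\Lambda(\mathcal B)\ge L^{-4}e^{-o(t^\alpha)}$. ∎

### D. Typical samples

It remains to show that the contributions of distant traps occur with high probability and do not cancel.

Take $G$ with law $\mathbb P_\eta$. It belongs to $\mathcal C$ with high probability. Let $\Sigma_1=\sum_{G_j\in\mathcal C}\lambda_jG_j$, summed over the children of the root, and let $\Sigma_1'$ be an independent copy. For $0<\theta<1$, define

$$\frac1{G^\theta}=\frac1G-\big((1-\theta^\alpha)^{1/\alpha}-1\big)\Sigma_1-\theta\,\Sigma'_1.$$

By stability, $(1-\theta^\alpha)^{1/\alpha}\Sigma_1+\theta\Sigma_1'$ has the law of $\Sigma_1$. The replacement of $G$ by $G^\theta$ thus preserves $\Lambda$, so for any $F\ge0$,

$$\mathbb E_\eta F(G)=\mathbb E\Big[\frac{\operatorname{Im}G^\theta(z_0)}{\operatorname{Im}G(z_0)}F(G^\theta)\Big].\tag{31}$$

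Fix $\delta<1/20$ and take $\theta=ue^{-\delta t^\alpha}$, with $u$ independent and uniform on $(0,1)$. Since $\Lambda(\mathcal C)\le\pi t$, the couplings in $\Sigma_1$ and in $\Sigma_1'$ sum to at most $t^3$ with high probability. The ratio in (31) therefore tends to $1$ in probability.

On the line $\operatorname{Im}z=1/t$ we then have $|\Sigma_1|,|\Sigma_1'|\le t^4$, $|G|\le t$ and $\int|G|^2\le\pi t$. Expanding $G^\theta$ as a geometric series in (6) gives

$$A_{G^\theta}(t)=\sum_{k\alpha+l\le3/\delta}c_{kl}\,\theta^{k\alpha+l}+O(e^{-2t^\alpha}),\tag{32}$$

where $k,l\ge0$ are integers and the $c_{kl}$ do not depend on $u$. Because $1/2<\alpha<1$, the power $\theta^1$ occurs only for $(k,l)=(0,1)$. Its coefficient is

$$c_{01}=\sum_j\lambda'_j\,\mathcal L(G'_j),\qquad\text{with }G^\circ=G.$$

Given $G$, this coefficient is a complex $\alpha$-stable variable. Its real or its imaginary part has a density bounded by $C\,\Lambda(|\mathcal L|^\alpha\mathbf 1_{\mathcal C})^{-1/\alpha}$. By Lemma 4, this bound is at most $Ce^{(1+11\delta)t^\alpha}$. Hence $|c_{01}|\ge t^{-1}e^{-(1+11\delta)t^\alpha}$ with high probability.

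As a function of $u$, the sum in (32) lies in a fixed finite-dimensional space of analytic functions on $(0,1)$. Every nonzero element of this space vanishes only on a null set. By compactness of the unit sphere, the measure of the set where an element is smaller than $1/t$ times its coefficient of $u$, in modulus, tends to zero uniformly.

It follows that $|A_{G^\theta}(t)|\ge e^{-(1+13\delta)t^\alpha}$ with high probability. By (31), the same is true of $|A(t)|$.

Since $\delta$ is arbitrary, this proves (4). It also gives the lower bound in (5) for $q\le1/2$. Finally, convergence in probability implies almost sure convergence along a subsequence, so the $\limsup$ in (ii) equals $-2$. The theorem is proved. ∎

## VII. Conclusions

We have determined the long-time decay of the survival probability throughout the delocalized non-ergodic phase of the Lévy-GRP model. In the original time units,

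$$\ln R_{\rm typ}\simeq-2(\Gamma_Nt)^{\mu/2},\qquad\ln\mathbb ER\simeq-(2\Gamma_Nt)^{\mu/2}.$$

The exponent exceeds the Wigner-Weisskopf value of [4] by $(2-\mu)^2/(2\mu)$. The typical and averaged decays share this exponent, but their coefficients differ by the factor $2^{1-\mu/2}$. Moments of order $q>1/2$ are reproduced by samples in which the initial site is a trap. The lower moments and the typical value are reproduced by traps at a distance of order $(\Gamma_Nt)^{\mu/2}$ in the tree.

For the average, the coefficient $C(\mu)$ in the law $\ln\mathbb ER\simeq-C(\mu)(\Gamma_0t)^{\mu/2}$ of [8] is exactly $1$, as in their simplest approximation. The smaller value obtained there numerically at $\mu=1.4$ must therefore be a finite-time value.

The limit $N\to\infty$ is taken first throughout. Our results do not describe the finite-size saturation of $R_N$ at much longer times, nor the fractal dimensions of individual eigenstates.
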